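\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}
\def\ind{\mathbf 1}\def\e{\epsilon}\def\les{\lessapprox}
\def\sP{\mathsf P}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cJ{\mathcal J}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cU{\mathcal U}
\def\cY{\mathcal Y}\def\var{\operatorname{var}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Exact upper tails for self-intersections of a transient random walk, at and above the shape transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
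\maketitle

\begin{abstract}
We find the exact logarithmic asymptotics of the upper tail of the $q$-norm of the local times of simple random walk on $\Z^d$, for all $d\ge3$, all real $q\ge q_c(d)=\frac d{d-2}$, and all deviations between the scale of the fluctuations and the maximal scale. At the critical value, we give a variational criterion for the strategy which produces an excess of the order of the mean. The outcome depends on the dimension: for large $d$ the excess sits on finitely many sites, whereas for $d=3$ a small excess is spread over sites visited a bounded number of times.
\end{abstract}

{\em Keywords and phrases}: self-intersection local times, large and moderate deviations, Sobolev inequality.

{\em AMS subject classification numbers}: 60F10, 60G50, 60J55.

\section{Introduction}
Let $\{S_k,\ k\in\N\}$ be a simple random walk on $\Z^d$, $d\ge3$, and let $l_n(z)$ be the number of times $k<n$ with $S_k=z$. For a real $q>1$, the $q$-fold self-intersection local time and its variance are
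\[
F_n=\|l_n\|_q^q=\sum_{z\in\Z^d}l_n(z)^q,\qquad \sigma_n^2=\var(F_n).
\]
The mean of $F_n$ is of order $n$, and $F_n\le n^q$. We study
\begin{equation}\label{question}
P\big(F_n-E[F_n]\ge x\big),\qquad \sigma_n\ll x=x_n\ll n^q .
\end{equation}

Asselah \cite{A10} considered $x=\xi n$ with $\xi\ge1$, and compared two strategies.
\begin{itemize}
\item Strategy A: a bounded cluster of sites receives about $x^{1/q}$ visits.
\item Strategy B: the walk folds into a volume of order $n$, and the excess comes from sites with bounded local time.
\end{itemize}
He proved that the logarithm of \eqref{question} is, up to multiplicative constants, that of strategy A when $q>q_c(d)=\frac d{d-2}$, and that of strategy B when $q<q_c(d)$. He asked what happens at $q=q_c(d)$.

For $q\ge q_c(d)$, exact constants have been found in two situations. For $q=2$, $d\ge5$ and $x=\xi n$, Asselah \cite{A09} obtained the limit (for an aperiodic version of the walk), and identified it with a constant of Chen and M\"orters \cite{CM}. For $x\gg n$ and in continuous time, Castell \cite{Ca} treated $q=q_c(d)$, and Laurent \cite{La} extended her method to stable walks and to the super-critical regime. At the scale $x=\xi n$, the bounds of \cite{Ca} need $\xi$ large and do not match. Castell conjectured that at the critical value there are only two regimes, a Gaussian one for $x\ll n^{q/(2q-1)}$ and one of speed $x^{1/q}$ beyond, and noted that the question is also open for $q>q_c(d)$.

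We solve \eqref{question} for all $q\ge q_c(d)$. Let $\sP$ be the transition operator of the walk, and for $h:\Z^d\to[0,\infty)$ of finite support let $\sP_h=e^{h/2}\sP e^{h/2}$ act on $\ell^2(\Z^d)$. Set
\[
\chi=\chi(q,d)=\inf\big\{\|h\|_{q/(q-1)}:\ \|\sP_h\|>1\big\}.
\]
For $q=2$, this is another form of the constant of \cite{CM}.

\begin{theorem}\label{th-d4}
Assume $d\ge4$, $q\ge q_c(d)$ and $\sqrt n\ll x\ll n^q$. Then
\[
-\log P\big(F_n-E[F_n]\ge x\big)\ \sim\ \inf_{0\le y\le x}\Big\{\frac{(x-y)^2}{2\sigma_n^2}+\chi\, y^{1/q}\Big\}.
\]
In particular, for every $\xi>0$, $n^{-1/q}\log P(F_n-E[F_n]\ge\xi n)\to-\chi\,\xi^{1/q}$.
\end{theorem}
Here $\sigma_n^2\sim v(q,d)n$ with $v(q,d)>0$, by Lemma 1.8 of \cite{A10}.

In dimension 3 there is a third mechanism. Let $G$ be the Green's function, $g=G(0)$, and let $\cN,\cN'$ be independent geometric variables on $\{1,2,\dots\}$ with mean $g$. Set
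\[
\kappa=\frac{E[\cN^q]}g,\qquad \beta=\frac{E[(\cN+\cN')^q]-2E[\cN^q]}{2g^2},
\]
so that $\beta=3(2g-1)$ when $q=3$, and
\[
I(\xi)=\inf\Big\{\frac16\int_{\R^3}|\nabla\phi|^2:\ \int\phi^2\le1,\ \int\big(\ind_{\{q=3\}}\phi^6+\beta\phi^4\big)\ge\xi\Big\}.
\]

\begin{theorem}\label{th-d3}
Assume $d=3$, $q\ge3$ and $\sqrt{n\log n}\ll x\ll n^q$. Then
\[
-\log P\big(F_n-E[F_n]\ge x\big)\ \sim\ \inf_{0\le y\le x}\Big\{\frac{(x-y)^2}{2\sigma_n^2}+\min\Big(\chi\, y^{1/q},\ n^{1/3}I\big(\tfrac yn\big)\Big)\Big\}.
\]
In particular, for $q=3$ and $\xi>0$, $n^{-1/3}\log P(F_n-E[F_n]\ge\xi n)\to-\min(\chi\,\xi^{1/3},I(\xi))$.
\end{theorem}

In $d=3$, Chen \cite{Ch08} showed that $\var(\|l_n\|_2^2)\sim\lambda_3n\log n$ for a constant $\lambda_3>0$. We extend this to every $q$.
\begin{lemma}\label{lem-var}
If $d=3$ and $q>1$, then $\sigma_n^2\sim\beta^2\lambda_3\,n\log n$.
\end{lemma}

\begin{remark}
For the discrete-time walk, Theorem \ref{th-d4} establishes Castell's picture in $d\ge4$, together with the crossover. In $d=3$ that picture fails. The Gaussian regime stops at $\sqrt n(\log n)^{3/4}$, as it does for $q=2$ (see Chapter 8 of \cite{Ch10}). The speed is then $x^{2/3}n^{-1/3}$ until $x$ reaches $n^{q/(2q-3)}$, and $x^{1/q}$ only beyond.
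\end{remark}

We turn to the strategies. Let $\chi_c(d)=\frac{d-2}8|\mathbb S^d|^{2/d}$ be the best constant in Sobolev's inequality $\frac1{2d}\int|\nabla\phi|^2\ge\chi_c\|\phi\|^2_{2d/(d-2)}$ on $\R^d$ (see \cite{Ta}).

\begin{lemma}\label{lem-const}
(i) For $q\ge q_c(d)$, $0<\chi(q_c(d),d)\le\chi(q,d)<\infty$.

(ii) $\chi(q_c(d),d)\le\chi_c(d)$, and the inequality is strict for all large $d$.

(iii) If $d=q=3$, then $I(\xi)/\xi^{1/3}$ increases continuously and strictly from $0$ to $\chi_c(3)$.
\end{lemma}

For $d=q=3$, we may thus define $\xi_*=\sup\{\xi: I(\xi)<\chi\xi^{1/3}\}\in(0,\infty]$. Let $P^\xi_n$ be the law of the walk conditioned on $\{F_n-E[F_n]\ge\xi n\}$. We say that strategy A, respectively B, {\it prevails} if for every $\e>0$ there is $L$ such that
\[
P_n^\xi\Big(\max_y\sum_{|z-y|\le L}l_n(z)^q\ge(\xi-\e)n\Big)\to1,\quad\text{respectively}\quad
P_n^\xi\Big(\sum_{z:\,l_n(z)>L}l_n(z)^q\le\e n\Big)\to1 .
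\]

\begin{theorem}\label{th-shape}
Let $\xi>0$. If $q>q_c(d)$, strategy A prevails. If $q=q_c(d)$, the following holds.

(i) If $d=3$, strategy B prevails for $\xi<\xi_*$, and strategy A for $\xi>\xi_*$.

(ii) If $d\ge4$ and $\chi<\chi_c(d)$, in particular if $d$ is large, strategy A prevails.

(iii) If $d\ge5$, strategy B never prevails: for all $L$ and $\e>0$, the sites with $l_n(z)>L$ contribute at least $(\xi-\e)n$ to $F_n$, with $P_n^\xi$-probability tending to one.
\end{theorem}

\begin{remark}
We do not decide whether $\chi(q_c(d),d)<\chi_c(d)$ in low dimensions, and in particular whether $\xi_*$ is finite. This deterministic question does not affect Theorems \ref{th-d4} and \ref{th-d3}.
\end{remark}

The difficulty at the critical value is that all spatial scales have a cost of the same order, so that the local times cannot be smoothed at a scale fixed in advance. We let the walk choose the scales. We cut space into a small number of cubes of varying sizes, and call $u$ the local time averaged over these cubes. Our main step, Proposition \ref{prop-main}, is the approximate decomposition
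\[
F_n\ \approx\ \sum_z E\big[X_t^q\big]\Big|_{t=u(z)}+\text{a sum of small independent variables},
\]
where $X_t$ is the number of visits to a site by random interlacements at level $t$. Since $u$ has few possible values, we can pay for each of them separately.

The first term, and the formula for $I$, are in the spirit of the Swiss cheese of van den Berg, Bolthausen and den Hollander \cite{BBH}, and of Sznitman \cite{Sz}. Our martingale identity is a discrete relative of Tanaka's formula for intersections \cite{Ro}. Asselah and Schapira used martingale decompositions for the range in \cite{AS17}, and our estimate on level sets is a variant of theirs \cite{AS20}. The reduction to few profiles is akin to the method of Chatterjee and Dembo \cite{CD}.

Section \ref{sec-gen} gathers general tools, and Section \ref{sec-dec} contains the decomposition. The upper and lower bounds in Theorems \ref{th-d4} and \ref{th-d3} are proved in Sections \ref{sec-ub} and \ref{sec-lb}, and Theorem \ref{th-shape} in Section \ref{sec-shape}. The proofs of Lemmas \ref{lem-var} and \ref{lem-const} are in the Appendix.

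\section{General considerations}\label{sec-gen}
\subsection{Notation and scales}
We write $p=q_c(d)$ and assume $q\ge p$. Constants $c,C>0$ may change from line to line. We set $\br z=1+|z|$ and $\phi(A)=\sum_{z\in A}\phi(z)$. The ball $B(y,r)$ is taken in the sup norm, and $G\phi$ is the convolution of $G$ and $\phi$. By Theorem 4.3.1 of \cite{LL}, $G(z)=c_d|z|^{2-d}+O(|z|^{-d})$. So $G\asymp\br z^{2-d}$, the first and second differences of $G$ are $O(\br z^{1-d})$ and $O(\br z^{-d})$, and for any cube $Q$,
\begin{equation}\label{G-av}
G\ind_Q(y)\le C|Q|\,G(y-z)\qquad\text{for all }z\in Q,\ y\in\Z^d.
\end{equation}
Let $\cE(\psi)=\br{\psi,(1-\sP)\psi}$ on $\Z^d$, and $\cE_c(\phi)=\frac1{2d}\int|\nabla\phi|^2$ on $\R^d$. As $\sP_h$ is symmetric with nonnegative entries, $\|\sP_h\|\ge\|\sP\|=1$, and
\begin{equation}\label{crit}
\|\sP_h\|\le e^\lambda\iff\sum_z\big(1-e^{\lambda-h(z)}\big)\psi(z)^2\le\cE(\psi)\quad\text{for all }\psi\in\ell^2 .
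\end{equation}

To treat both theorems at once, let $\Phi(t)=\ind_{\{q=p\}}t^p+\ind_{\{d=3\}}\beta t^2$, and
\begin{gather*}
\cB_n(y)=\inf\Big\{\cE_c(\phi):\int\phi^2\le n,\ \int\Phi(\phi^2)\ge y\Big\},\qquad R_n(y)=\min\big(\chi y^{1/q},\cB_n(y)\big),\\
\cJ_n(x)=\inf_{0\le y\le x}\Big\{\frac{(x-y)^2}{2\sigma_n^2}+R_n(y)\Big\}.
\end{gather*}
If $d=3$, then $\cB_n(y)=n^{1/3}I(y/n)$. If $d\ge4$ and $y>0$, then $\cB_n(y)$ is infinite for $q>p$ and at least $\chi_cy^{1/p}$ for $q=p$, so that $R_n(y)=\chi y^{1/q}$. Thus both theorems assert that \eqref{question} is $\exp(-(1+o(1))\cJ_n(x))$.

For $m\ge1$, the map $\phi\mapsto m^{d/2}\phi(m\,\cdot)$ preserves $\int\phi^2$, multiplies $\cE_c$ by $m^2$, and multiplies $\int\Phi(\phi^2)$ by at least $m^2$. Hence, for $0<t\le1$,
\begin{equation}\label{sublin}
\cB_n(ty)\ge t\cB_n(y),\qquad R_n(ty)\ge tR_n(y),\qquad\cJ_n(tx)\ge t^2\cJ_n(x).
\end{equation}
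In $d=3$, for $t>0$ and $\rho=\sqrt{n/t}$, the function $\phi_t=(n/\rho^3)^{1/2}\phi(\cdot/\rho)$ satisfies
\begin{equation}\label{scal}
\int\phi_t^2=n\!\int\phi^2,\quad\cE_c(\phi_t)=t\,\cE_c(\phi),\quad\int\Phi(\phi_t^2)=\ind_{\{q=3\}}t^3\!\int\phi^6+\beta\sqrt n\,t^{3/2}\!\int\phi^4 .
\end{equation}
Set $s=x^{1/q}$ if $d\ge4$, and $s=\min(x^{1/q},x^{2/3}n^{-1/3})$ if $d=3$. Set also $b=x/s$ and $s_*=\min(s,x^2/\sigma_n^2)$. By \eqref{scal} and the Sobolev and H\"older inequalities, $R_n(x)\asymp s$, and so $\cJ_n(x)\asymp s_*\to\infty$. We often use that $s=o(n)$, that $\log n\le s^3$, and that
\[
x\ge s^q,\quad b\ge s^{q-1};\qquad\text{if }d=3,\quad x\ge\sqrt n\,s^{3/2},\quad b\ge\sqrt{ns}.
\]
It is enough to argue along subsequences. We may therefore assume one of the following.
\begin{itemize}
\item Case I: $d\ge4$ and $x\ge n^{1-o(1)}$, or $d=3$ and $s\ge n^c$. Here $x^2/\sigma_n^2\gg s$.
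\item Case II: $d\ge4$ and $x\le n^{1-c}$.
\item Case III: $d=3$ and $s=n^{o(1)}$.
\end{itemize}
Only Case I is needed for $x=\xi n$. We write $U\les V$ if $U\le s^{o(1)}V$, with a deterministic and uniform $o(1)$. This absorbs powers of $\log s$, hence powers of $\log n$ in Cases I and II. An event is {\it negligible} if its probability is $o(e^{-Ks_*})$ for every $K$.

\subsection{A martingale identity}
Let $V_k$ be finitely supported functions on $\Z^d$, with $V_{k+1}$ determined by $S_0,\dots,S_k$ (as $l_{k+1}$ is). Define the martingale
\[
M_n[V]=\sum_{k<n}\big(GV_{k+1}(S_{k+1})-\sP GV_{k+1}(S_k)\big).
\]
Since $\sP G=G-1$,
\begin{equation}\label{ito}
GV_{k+1}(S_{k+1})-GV_k(S_k)=M_{k+1}[V]-M_k[V]+G(V_{k+1}-V_k)(S_k)-V_{k+1}(S_k).
\end{equation}
Let $|\nabla\psi|(y)=\max_{y'\sim y}|\psi(y')-\sP\psi(y)|$ and $\mathcal Q[V]=\sum_{k<n}|\nabla GV_{k+1}|(S_k)^2$. Azuma's inequality, with predictable bounds on the increments, reads
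\begin{equation}\label{azuma}
P\big(|M_n[V]|\ge t,\ \mathcal Q[V]\le v\big)\le2e^{-t^2/2v}.
\end{equation}

Let $(X_t)$ be the compound Poisson process with rate $1/g$ and jumps distributed as $\cN$. Then $E[X_t]=t$, and the generator is $\cL f(a)=(E[f(a+\cN)]-f(a))/g$. Conditioning on whether $\cN=1$ gives, for $f$ of polynomial growth and $w=\cL f$,
\begin{equation}\label{geo}
f(a+1)-f(a)=w(a+1)-g\big(w(a+1)-w(a)\big).
\end{equation}
Assume $f(0)=0$, let $\gamma$ be any function on $\Z^d$, and take $V_k=\gamma\cdot(w(l_k)-w(0))$. Adding up \eqref{ito} and \eqref{geo} yields
\begin{equation}\label{tanaka}
\sum_z\gamma(z)\big(f(l_n(z))-w(0)\,l_n(z)\big)=M_n[V]-GV_n(S_n).
\end{equation}
For $f(a)=a^q$ and $\gamma=1$ we have $w(0)=\kappa$, and we check in the Appendix that
\begin{equation}\label{bdry}
E\big[GV_n(S_n)^2\big]=o(\sigma_n^2),\quad\text{so that}\quad E[F_n]=\kappa n+o(\sigma_n),\quad E\big[M_n[V]^2\big]\sim\sigma_n^2 .
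\end{equation}

Set $\Theta_f(t)=E[f(X_t)]-t\,\cL f(0)$, and write $\Theta$ when $f(a)=a^q$.
\begin{lemma}\label{lem-theta}
We have $\Theta\ge0$, and $\Theta\ge\Phi$ if $d=3$. For every $\e>0$,
\begin{equation}\label{theta-up}
\Theta(t)\le(1+\e)\big(t^q+\ind_{\{d=3\}}\beta t^2\big)+\ind_{\{q>p\}}C_\e t^p .
\end{equation}
If $q<2$, then $\sup_{0<t\le A}\Theta(t)/t^q<1$ for every $A$.
\end{lemma}
\begin{proof}
We have $\Theta(0)=\Theta'(0)=0$ and $\Theta''(t)=E[\cL^2f(X_t)]$. Here $\cL^2f$ is nonnegative, equals $2\beta$ at $0$, and is nondecreasing if $q\ge2$. Thus $\Theta\ge0$, $\Theta(t)\sim\beta t^2$ at $0$, and $\Theta(t)\ge\beta t^2$ if $q\ge2$. Also $\Theta(t)\sim t^q$ at infinity, which gives \eqref{theta-up} for $q>p$. If $q=3$, then $\Theta(t)=t^3+\beta t^2$. If $q\le2$, then $(a+a')^q-a^q-a'^q\le qa^{q-1}a'$, so $\Theta'(t)\le qE[X_t^{q-1}]\le qt^{q-1}$, strictly if $q<2$. The remaining claims follow.
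\end{proof}

\subsection{Level sets at all scales}
Let $Q_0=[0,r_0)^d$, where $r_0$ is a power of 2 in $[s\sqrt n,2s\sqrt n)$. As $F_n$ is translation invariant, we may start the walk at a uniform point of a cube $Q_1$ of side $\lceil\sqrt n\,\rceil$ in the middle of $Q_0$. We write $l=l_n$ and $\omega=l^{q-1}$. A {\it scale} is a power of 2 in $[1,r_0]$. For a scale $r$, let $u_r$ be the average of $l$ over the dyadic cubes of side $r$, and let $\ell_r=\log^2(sr_0/r)$.

The bound $E[l_\infty(U)^k]\le k!\,\|G\ind_U\|_\infty^k$ shows that
\begin{equation}\label{khas}
P\big(l_\infty(U)\ge2t\|G\ind_U\|_\infty\big)\le2e^{-t}.
\end{equation}
In particular, $\Xi_n=\max_{y,\,r\ge1}r^{-2}l_n(B(y,r))$ satisfies
\begin{equation}\label{Xi}
P(\Xi_n\ge t)\le Cn^{d+1}e^{-ct}.
\end{equation}
In $d=3$, on $\{\Xi_n\le s^4\}$, we have for all $y$ the crude bounds
\begin{equation}\label{crude}
l(y)\le s^4,\qquad\sum_z\br{y-z}^{-2}l(z)\le s^C,\qquad Gl(y)\le s^C\sqrt n .
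\end{equation}

\begin{lemma}\label{lem-level}
There is an event $\cG$, with negligible complement, on which $S_0,\dots,S_n\in Q_0$ and, for every scale $r$,
\begin{equation}\label{level}
\big\|u_r\ind_{\{u_r\ge\ell_rr^{2-d}\}}\big\|_p\le s\ell_r^2 .
\end{equation}
In particular $l(Q)\le s\ell_r^2r^2$ for dyadic cubes of side $r$. In Case III, we also have on $\cG$ the bounds \eqref{crude}, and
\begin{equation}\label{omega}
\omega(Q)\le Cl(Q)+n^{2/3}\quad\text{for every dyadic cube }Q .
\end{equation}
\end{lemma}
\begin{proof}
The walk leaves $Q_0$ with probability at most $Ce^{-cs^2}$. As in \cite{AS20}, we extract a well spread subfamily from any $m$ dyadic cubes of side $r$. Index them by points $i\in\Z^d$, and colour them with $\lceil m^{2/d}\rceil$ colours so as to minimize the sum of $|i-j|^{2-d}$ over pairs of the same colour. For each $i$ we have $\sum_{j\ne i}|i-j|^{2-d}\le Cm^{2/d}$, so by minimality the part of this sum with the colour of $i$ is at most $C$. Hence there are $k=\lceil m^{1/p}/2\rceil$ of the cubes whose union $U$ satisfies $G\ind_U\le Cr^2$ on $U$, and thus everywhere. There are at most $(r_0/r)^{dk}$ such sets $U$ in $Q_0$. By \eqref{khas}, for $N\ge\ell_r$,
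\[
P\big(\text{at least $m$ dyadic cubes $Q\subset Q_0$ of side $r$ have }l(Q)\ge Nr^2\big)\le2e^{-cNm^{1/p}} .
\]
Apply this with $N=2^j\ell_r<2s\ell_r$ and $m=\lceil(s\ell_r/N)^p\rceil$. The probabilities, summed over $j\ge0$ and $r$, total at most $e^{-s\log s}$. A cube $Q$ contributes $(l(Q)/r^2)^p$ to $\|u_r\|_p^p$. So, outside these events, the $p$-th power of the left side of \eqref{level} is at most $C(s\ell_r)^p\log s$.

In Case III, $\{\Xi_n>s^4\}$ is negligible. Use \eqref{tanaka} with $f(a)=a^{q-1}$ and $\gamma=\ind_Q$. By \eqref{crude}, $\mathcal Q[V]\le s^Cn$ and $|GV_n|\le s^C\sqrt n$. Then \eqref{azuma} and a union bound over $Q\subset Q_0$ give \eqref{omega}.
\end{proof}

\section{Approximate decomposition for $\|l_n\|_q^q$}\label{sec-dec}
\subsection{A choice of a partition}
We first fix a scale $r_1$ and a time $T$.
\begin{itemize}
\item In Case II, $r_1\asymp s^\alpha$ and $T=r_1^{d+1}$, with $\alpha>0$ so small that $xT^{4q+6}\le n$.
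\item In Case III, $r_1\asymp\sqrt n\,s^{-2\alpha}$ and $T=\lfloor ns^{-\alpha}\rfloor$, with $\alpha$ a large constant. The exponents in bounds of the form $s^C$ will not depend on $\alpha$.
\end{itemize}
In Case I these are not needed, and we put $\alpha=1$. Let $\eta=s^{-\delta}$ with $0<4\delta<\min(1,q-1,\alpha)$. In Cases I and II, we set $\rho_*=1$ and call every scale {\it regular}. In Case III, $\rho_*$ is a scale of order $\eta\sqrt{n/s}$, and the regular scales are those with $r\ge r_1$. In all cases $\rho_*$ is regular, the number of regular scales is $\les1$, and $\ell_r\les1$ for each of them.

Call a dyadic cube of side $r$ {\it heavy} if
\[
r>\rho_*\quad\text{and}\quad l(Q)\ge\eta\min(sr^2,n).
\]
Starting from $Q_0$, split a cube into its $2^d$ children as long as it contains a heavy cube, possibly itself. This gives a partition $\cP$ of $Q_0$ into {\it cells}. Let $\rho(z)\ge\rho_*$ be the side of the cell of $z$, and let $\Pi$ be the operator of averaging over cells. Define $u$, constant on cells, by rounding each nonzero $l(Q)$ up to the next power of $1+1/s$. Thus
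\[
\Pi l\le u\le(1+1/s)\,\Pi l .
\]
We call $(\cP,u)$ the {\it profile}. On $\cG$, \eqref{level} leaves $\les\eta^{-p}$ heavy cubes at each scale, so $|\cP|\les\eta^{-3}$. There are at most $C^m$ dyadic partitions with $m$ cells, and at most $Cs^4$ values of $u$ on each cell. Hence the set $\cU$ of profiles which can occur on $\cG$ satisfies
\begin{equation}\label{entropy}
\log|\cU|\le s^{4\delta}=o(s).
\end{equation}

Call $f:\N\to\R$ {\it admissible} if $f(0)=0$ and $|f(a+2)-2f(a+1)+f(a)|\le C(1+a)^{q-2}$. In the next statement, $o(x)$ is a random term such that $\{|o(x)|>\e x\}$ is negligible for each $\e>0$.

\begin{proposition}\label{prop-main}
In Case I, for every admissible $f$,
\begin{equation}\label{dec-f}
\sum_zf(l(z))=n\cL f(0)+\sum_z\Theta_f(u(z))+o(x).
\end{equation}
In all cases,
\begin{equation}\label{dec}
F_n-E[F_n]=\sum_z\Theta(u(z))+\cY+o(x),
\end{equation}
where $\cY=0$ in Case I. In Cases II and III, $\cY=\sum_{1\le j\le n/T}Y_j$, where the $Y_j$ are one and the same even function of the increments of the walk in successive blocks of $T$ steps, and
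\begin{equation}\label{Y}
E[Y_j]=0,\qquad\|Y_j\|_\infty=o(\sigma_n/\sqrt s),\qquad\var(\cY)\sim\sigma_n^2 .
\end{equation}
\end{proposition}

\subsection{Estimates inside the cells}
For $y\in Q_0$, $\phi$ supported in $Q_0$, and scales $r,R$, set
\[
a_r[\phi](y)=r^{-d}\sum_{z\in B(y,r),\ \rho(z)>1}(r\wedge\rho(z))\,|\phi(z)|,\qquad\cK_R\phi=\sum_{r\ge R}a_r[\phi].
\]
When $\rho(z)>1$, the kernel of $\cK_R$ is of order $t^{-d}(t\wedge\rho(z))$, with $t=|y-z|\vee R$. Its average over a cell is at most $C$ times its minimum over that cell. For $R=1$, it dominates $c|\nabla G(1-\Pi)\ind_z|(y)$, by the bounds on the differences of $G$. Since $(1-\Pi)\ind_z=0$ when $\rho(z)=1$, we get
\begin{equation}\label{kernel}
|\nabla G(1-\Pi)\phi|\le C\cK_1\phi,\qquad\cK_R\Pi\phi\le C\cK_R\phi .
\end{equation}
Let $u_r^*(y)$ be the maximum of $u_r$ over the dyadic cube of side $r$ containing $y$ and its $3^d-1$ neighbours, and let $\cD_r=\{u_r^*\ge\ell_rr^{2-d}\}$. On $\cG$, for regular $r$,
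\begin{equation}\label{Dr}
l(B(y,r))\le Cr^du_r^*(y),\qquad\|u_r^*\ind_{\cD_r}\|_p\les s .
\end{equation}

\begin{lemma}\label{lem-cell}
On $\cG$, every cell $Q$, of side $r$ say, satisfies
\begin{equation}\label{cell-a}
\|G(\omega\ind_Q)\|_\infty\les b,\qquad r^{2-d}\big(l(Q)+\omega(Q)\big)\les b+s .
\end{equation}
Moreover, there is a function $Z\ge0$ such that, for all regular $r$,
\begin{equation}\label{cell-b}
a_r[\omega]\les r^{3-d}+Z,\qquad\text{and}\qquad\sum_yl(y)Z(y)^2\les\eta^cxb .
\end{equation}
\end{lemma}
\begin{proof}
In Cases I and II, write $\omega=\omega'+\omega''$ with $\omega''=\omega\ind_{\{l\ge\ell_1\}}$, so that $\omega'\les\min(l,1)$. In Case III, put $\omega'=\omega$ and $\omega''=0$.

\medskip\noindent{\bf Step 1:} We show that a dyadic cube $Q'$ of regular side $r$, contained in a cell which is not a single site, satisfies
\begin{equation}\label{light}
\omega(Q')\les\eta^c\,b\,r^{d-2}.
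\end{equation}
In Cases I and II, $l(Q')\le4\eta\min(sr^2,n)$ and $l\le4\eta s$ on $Q'$, since the cell contains no heavy cube. If $d\ge4$, then $p-1\le1$, and Jensen's inequality gives
\[
r^{-d}\omega(Q')\le(4\eta s)^{q-p}(4\eta sr^{2-d})^{p-1}=(4\eta s)^{q-1}r^{-2}.
\]
If $d=3$, then $\omega'(Q')\les l(Q')\le4\eta\sqrt{ns}\,r$, while by \eqref{level} at scale 1,
\[
\omega''(Q')\le s^{q-3}\,l(Q')^{1/2}\,\|l\ind_{\{l\ge\ell_1\}}\|_3^{3/2}\les\eta^{1/2}s^{q-1}r .
\]
In Case III, $l(Q')\le\eta\sqrt{ns}\,r$ if $r>\rho_*$, and $l(Q')\les sr^2\le s\rho_*r$ otherwise. We conclude with \eqref{omega}, as $r\ge n^{1/2-o(1)}$.

\medskip\noindent{\bf Step 2:} For a one-site cell, $\omega\les s^{q-1}\le b$. For another cell, we bound $G(\omega\ind_Q)$ by summing \eqref{light} over the scales up to its side. In Case III, the irregular scales add at most $s^Cr_1\le b$. This gives the first bound in \eqref{cell-a}, and with it $r^{2-d}\omega(Q)\les b$. Finally, $l\le\omega$ if $d=3$, and $r^{2-d}l(Q)\les s$ if $d\ge4$.

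\medskip\noindent{\bf Step 3:} Let $r$ be regular. A dyadic cube of side $r$ in $Q_0$ is either inside a cell or a union of cells. So \eqref{light} gives $r^{-d}\sum_{B(y,r),\,\rho>1}(r\wedge\rho)^2\omega\les\eta^cb$. By Cauchy--Schwarz, for $0\le\phi\le\omega$,
\[
a_r[\phi](y)^2\les\eta^cb\;r^{-d}\phi(B(y,r)).
\]
Take $Z=\sum_{r\text{ regular}}(a_r[\omega']\ind_{\cD_r}+a_r[\omega''])$. Off $\cD_r$ we have $\omega'(B(y,r))\les r^2$, using \eqref{omega} in Case III. Hence $a_r[\omega']\les r^{3-d}$ there, and it remains to bound two sums by $s^{o(1)}x$. By \eqref{Dr}, and again \eqref{omega} in Case III,
\[
\sum_{y\in\cD_r}l(y)\,r^{-d}\omega'(B(y,r))\les
\begin{cases}\sum_{\cD_r}u_r\min(u_r^*,1)\le\sum_{\cD_r}(u_r^*)^p\les s^p&\text{if }d\ge4,\\[3pt]
\sum_{\cD_r}u_ru_r^*\le\big(n\sum_{\cD_r}(u_r^*)^3\big)^{1/2}\les\sqrt n\,s^{3/2}&\text{if }d=3.\end{cases}
\]
Since $\|\cdot\|_q\le\|\cdot\|_p$, we also have in Cases I and II
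\[
\sum_yl(y)\,r^{-d}\omega''(B(y,r))\le C\sum\omega''u_r^*\le C\sum l^q\ind_{\{l\ge\ell_1\}}+C\sum_{\cD_r}(u_r^*)^q\les s^q.\qedhere
\]
\end{proof}

\subsection{From the local times to the profile}
Let $f$ be admissible. Subtracting a linear function, we assume $\cL f(0)=0$. Set $f_t(a)=E[f(a+X_t)]$ and $w_t=\cL f_t=\partial_tf_t$. Admissibility gives
\begin{equation}\label{w}
\begin{gathered}
|w_t(a+1)-w_t(a)|+|\partial_tw_t(a)|\le CE\big[(1+a+X_t)^{q-2}\big]\le C(1+a+t)^{(q-2)^+},\\
|w_t(a)-w_t(0)|\le C\big(a^{q-1}+\ind_{\{q>2\}}t^{q-1}\big).
\end{gathered}
\end{equation}
Fix a {\it deterministic} $(\cP,u)\in\cU$, counting sites outside $Q_0$ as one-site cells with $u=0$. Define
\[
\tau_k=(u-\Pi l_k)^+,\qquad W_k=w_{\tau_k}(l_k)-w_{\tau_k}(0),\qquad V_k=(1-\Pi)W_k=(1-\Pi)w_{\tau_k}(l_k),
\]
\[
\Psi_k=\sum_zf_{\tau_k(z)}(l_k(z))+GV_k(S_k).
\]
One should think of $\tau_k$ as the density of visits still to come. Note that $\Psi_0=\sum\Theta_f(u)$. The estimates below hold on the part of $\cG$ where the profile is $(\cP,u)$. There $\tau_k=u-\Pi l_k$, and by \eqref{w} and Jensen's inequality,
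\begin{equation}\label{W}
|W_k|\le C(\omega+\Pi\omega).
\end{equation}

\noindent{\bf Step 1:} We compute $e_k=\Psi_{k+1}-\Psi_k-(M_{k+1}[V]-M_k[V])$. Let $y=S_k$ lie in a cell $Q$ of side $r$, and put
\[
a=l_k(y),\quad t=\tau_{k+1}(y),\quad\Delta=w_t(a+1)-w_t(a),\quad H=\big(w_t(l_k)-w_{t+r^{-d}}(l_k)\big)\ind_Q .
\]
With $D=(1+l+u)^{(q-2)^+}$, we have $|\Delta|\le CD(y)$ and $|H|\le Cr^{-d}D\ind_Q$. By \eqref{geo} and Taylor's formula in $t$, the sum in $\Psi_k$ increases by
\[
w_t(a+1)-g\Delta-\Pi w_t(l_k)(y)+O\big(r^{-d}\Pi D(y)\big).
\]
The two remaining terms of \eqref{ito} are
\begin{align*}
G(V_{k+1}-V_k)(y)&=g\Delta-\Delta\,G\Pi\ind_y(y)+G(1-\Pi)H(y),\\
-V_{k+1}(y)&=-w_t(a+1)+\Pi w_t(l_k)(y)+\Delta r^{-d}.
\end{align*}
The main terms cancel. Using \eqref{G-av}, we are left with
\[
|e_k|\le Cr^{2-d}D(y)+Cr^{-d}G(D\ind_Q)(y).
\]

\noindent{\bf Step 2:} We sum the errors. Let $m=l+\omega+\Pi\omega$. Young's inequality gives $l(y)D(z)\le C(m(y)+m(z))$, and $G\ind_Q\le Cr^2$. Hence
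\[
\sum_{k:\,S_k\in Q}|e_k|\le Cr^{2-d}m(Q).
\]
At time $n$, the value $t$ of $\tau_n$ on $Q$ satisfies $t\le s^{-1}r^{-d}l(Q)\les r^{2-d}$. So, by \eqref{w},
\[
\sum_{Q}|f_t(l)-f(l)|\le Ct\big(\omega(Q)+tD(Q)\big)\les r^{2-d}\big(\omega(Q)+r^{-d}l(Q)D(Q)\big)\le Cr^{2-d}m(Q).
\]
Also $|GV_n|\le CG\omega$, by \eqref{W} and \eqref{G-av}. By \eqref{cell-a}, all these errors add up to $\les\eta^{-3}(b+s)$. By the choice of $\delta$, we obtain with a deterministic $o(x)$
\begin{equation}\label{interp}
\sum_zf(l(z))=\sum_z\Theta_f(u(z))+M_n[V]+o(x).
\end{equation}

\noindent{\bf Step 3:} Assume Case I. By \eqref{kernel}, \eqref{W} and \eqref{cell-b},
\[
\mathcal Q[V]\le C\sum_yl(y)\,\cK_1\omega(y)^2\les n+\eta^cxb .
\]
This is at most $s^{-c}xb=x^2s^{-1-c}$, for some $c>0$. By \eqref{azuma}, the probability that $\cG$ holds, that the profile is $(\cP,u)$ and that $|M_n[V]|>\e x$ is at most $2\exp(-\e^2s^{1+c}/2)$. We sum over $\cU$ using \eqref{entropy}. With \eqref{bdry}, this proves Proposition \ref{prop-main} in Case I.

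\subsection{The Gaussian term}
We now assume Case II or III, and take $f(a)=a^q-\kappa a$. Cut time into blocks of length $T$, and let $k^-$ be the first instant of the block containing $k$. Set
\[
\hat l_{k+1}=l_{k+1}-l_{k^-},\qquad\hat W_{k+1}=w_0(\hat l_{k+1}).
\]
The martingale $M_n[\hat W]$ does not depend on the profile, and is a sum of independent contributions of the blocks. We show that it can replace $M_n[V]$ in \eqref{interp}.

\medskip\noindent{\bf Step 1:} The walk is rarely close to its earlier blocks. Let
\[
\zeta_k=\min\Big(1,\sum_{r\le r_1}r^{1-d}\,l_{k^-}(B(S_k,r))\Big).
\]
Consider a block starting at site $y$. The sum of the $\zeta_k$ over this block lies in $[0,T]$, and by \eqref{G-av} its conditional expectation given the past is at most
\[
Cr_1\sum_{z\in B(y,2T)}G(y-z)\,l(z).
\]
In Case III, this is at most $s^Cr_1\sqrt n$ on $\cG$. In Case II, it is $\les r_1$ unless $y\in\bigcup_{r\le4T}\cD_r$. As \eqref{Dr} gives $l(\cD_r)\les s^pr^2$, there are $\les xT^2$ such exceptional blocks. Since $e^t\le1+2t$ on $[0,1]$, the probability that $\sum\zeta_k$ exceeds twice the sum of the conditional expectations by $Ts\log s$ is at most $e^{-s\log s}$. After removing a negligible event from $\cG$, we thus have
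\begin{equation}\label{zeta}
\sum_{k<n}\zeta_k\les nr_1/T\quad\text{in Case II},\qquad\sum_{k<n}\zeta_k\le s^{C-\alpha}n\quad\text{in Case III}.
\end{equation}

\noindent{\bf Step 2:} We bound $\mathcal Q[V-\hat W]$ on the part of $\cG$ where the profile is $(\cP,u)$. We drop the index $k+1$, and evaluate everything at $S_k$. We have $V-\hat W=(1-\Pi)(W-\hat W)-\Pi\hat W$, and $|\hat W|\le C\omega$. So \eqref{kernel} and \eqref{W} give
\[
|\nabla G(V-\hat W)|\le C\Big(\cK_{r_1}\omega+\sum_{r<r_1}a_r[W-\hat W]+\sum_z|\hat W(z)|\rho(z)^{1-d}\Big)=:C(b_1+b_2+b_3).
\]
By \eqref{cell-b}, $b_1\les r_1^{3-d}+Z$.

In Case III, $u\le2n\rho_*^{-3}\le s^Cn^{-1/2}$, so \eqref{w} gives $|W-\hat W|\le s^C(l_{k^-}+n^{-1/2}l)$. With \eqref{crude}, this yields $b_2\le s^C(\zeta_k+n^{-1/2})$. Also $b_3\le s^CT\rho_*^{-2}\le1$ for $\alpha$ large. By \eqref{zeta}, for $\alpha$ large,
\[
\mathcal Q[V-\hat W]\les n+\eta^cxb .
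\]
As $xb\ge ns^2$, we conclude as in Case I that $M_n[V-\hat W]=o(x)$ up to negligible events.

In Case II, we always have $b_2\les1+Z$ and $b_3\le CT^q$. Call a block {\it bad} if it visits $\{u\ge T^{-2q-2}\}$. Each cell has $|Q|u^p\les s^p\le x$, and $p\le2$. So the walk spends a time $\les\eta^{-3}xT^{2q+2}$ in that set, and the bad blocks have total length $\les\eta^{-3}xT^{2q+3}\le nT^{-2q-2}$. At the sites visited by any other block, $\rho^{-d}\le u<T^{-2q-2}$, so that $b_3\le C/T$. If in addition $\zeta_k=0$, then $l_{k+1}=\hat l_{k+1}$ on $B(S_k,r_1)$, and the bound on $\partial_tw_t$ gives $b_2\le C/T$. Finally, $\zeta_k>0$ implies $\zeta_k\ge r_1^{1-d}$, which by \eqref{zeta} happens $\les n/r_1$ times. Altogether,
\[
\mathcal Q[V-\hat W]\les n/r_1+\eta^cxb .
\]
For $t=\e x$, the exponent in \eqref{azuma} is at least $s^{-o(1)}\min(s^\alpha x^2/n,\ \eta^{-c}s)$. It dominates both $s_*$ and $\log|\cU|$. So again $M_n[V-\hat W]=o(x)$ up to negligible events.

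\medskip\noindent{\bf Step 3:} Let $Y_j'$ be the contribution of the $j$-th block to $M_n[\hat W]$. It is centered, and is an even function of the increments of the block. By \eqref{bdry}, for a complete block its variance is $\sim\sigma_T^2\sim T\sigma_n^2/n$. (In Case III we use Lemma \ref{lem-var} and $\log T\sim\log n$.)

In Case II, \eqref{tanaka} gives $|Y_j'|\le CT^q=o(\sqrt{n/s})$, and we take $Y_j=Y_j'$. In Case III, \eqref{Xi}, \eqref{crude} and \eqref{azuma} give $P(|Y_j'|>s^C\sqrt T)\le e^{-cs^4}$, which is smaller than any power of $1/n$, whereas $|Y_j'|\le Cn^q$. We let $Y_j$ be $Y_j'\ind_{\{|Y_j'|\le s^C\sqrt T\}}$ minus its mean. Then \eqref{Y} holds for $\alpha$ large. In both cases the same bounds show that the last, incomplete, block contributes $o(x)$. This proves Proposition \ref{prop-main}.\qed

\section{The upper bound}\label{sec-ub}
Given a partition $\cP$ and a finitely supported $\mu\ge0$, constant on its cells, define the cost
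\[
\cC(\mu)=\sup\big\{\br{h,\mu}-n\log\|\sP_h\|\big\},
\]
where $h$ ranges over the finitely supported functions, constant on cells, with $0\le h\le\chi+1$. For $m\in\{p,q\}$, the function $h=\chi(m,d)(\mu/\|\mu\|_m)^{m-1}$ has $\|\sP_h\|=1$. Therefore
\begin{equation}\label{cost-norm}
\cC(\mu)\ge\chi\|\mu\|_q,\qquad\cC(\mu)\ge c\|\mu\|_p .
\end{equation}

\subsection{Decoupling the Gaussian term from the profile}
\begin{lemma}\label{lem-dec}
Fix $K$. There is $\e_n\to0$ such that, uniformly over $(\cP,u)\in\cU$ and $0\le a\le K\sigma_n\sqrt{s_*}$, with $\mu=(1-\e_n)u$,
\[
P\big(\cG,\ \text{the profile is }(\cP,u),\ \cY\ge a\big)\le\exp\Big(-\frac{a^2}{2\sigma_n^2}-\cC(\mu)+o(s)\Big).
\]
For $a=0$ this holds without the condition on $\cY$. Also $P(\cY\ge a)\le\exp(-a^2/2\sigma_n^2+o(s_*))$.
\end{lemma}
\begin{proof}
In Case I only $a=0$ matters, and no change of measure is needed. Otherwise, let $\theta=a/\sigma_n^2$. By \eqref{Y}, $e^{-\theta a}E[e^{\theta\cY}]=\exp(-a^2/2\sigma_n^2+o(s_*))$, which gives the last claim. Let $\tilde E$ refer to the law tilted by $e^{\theta\cY}$. Under it the blocks are still independent, and each has a density $\nu\in[1-\e,1+\e]$, with $\e=o(1)$.

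Fix $h$, and let $t=\frac{1-\e}{1+\e}$. Let $H\ge0$ be the sum of $\frac12(h(S_k)+h(S_{k+1}))$ over a block. By convexity,
\[
\nu e^{tH}\le\nu+(1+\e)t(e^H-1)=(\nu-1+\e)+(1-\e)e^H .
\]
So the transfer operator of a block with weight $\nu e^{tH}$ is bounded, entry by entry, by $\e\mathsf Q+(1-\e)\sP_h^T$, where $\mathsf Q$ is the convolution with a probability measure. Its norm is at most $\|\sP_h\|^T$. As $S_0$ is uniform on $Q_1$ and $h$ is bounded,
\[
\tilde E\big[e^{t\br{h,l}};\ S_n\in Q_0\big]\le C\big(|Q_0|/|Q_1|\big)^{1/2}\|\sP_h\|^n\le Cs^{d/2}\|\sP_h\|^n .
\]
On our event, $\br{h,l}\ge\br{h,u}/(1+1/s)$. We apply Markov's inequality and optimize over $h$.
\end{proof}

\subsection{The {\it top} and {\it bottom} levels}
We show that the costs of the high and the low values of the profile add up.

\begin{lemma}\label{lem-two}
Fix $K,\e>0$ and $\vartheta\in(0,1]$. Let $y=\vartheta x$ and $\bar\cB=\min(\cB_n(y),2\chi y^{1/q})$. There are constants $A<A'$ such that the following holds for large $n$. Let $(\cP,u)\in\cU$ and $\mu=(1-\e_n)u$, with $\cC(\mu)\le Ks$ and $\sum\Theta(u)\ge y$. Then each of the intervals $[A,A']$ and $[s/A',s/A]$ contains a level $a$ for which
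\[
m_1=\frac1y\sum\mu^q\ind_{\{\mu>Aa\}}\qquad\text{and}\qquad m_2=\frac1y\sum\Phi(\mu)\ind_{\{\mu\le a\}}
\]
satisfy
\begin{equation}\label{two}
m_1+m_2\ge1-\e,\qquad\cC(\mu)\ge\chi(m_1y)^{1/q}+\bar\cB\min(m_2,1)-\e s .
\end{equation}
In particular, $\cC(\mu)\ge(1-\e)R_n(y)-\e s$.
\end{lemma}
\begin{proof}
Constants may depend on $K$ and $\vartheta$. By \eqref{cost-norm}, $\|\mu\|_q\le\|\mu\|_p\le Cs$. Since $\|\mu\|_1\le2n$, we get $\sum\mu^q+\sum\Phi(\mu)\le Cy$. Also $\bar\cB\le Cs$.

\medskip\noindent{\bf Step 1:} We choose $a\in[A,s/A]$. If $q>p$, then $\sum\mu^p=o(y)$ and $\sum\mu^q\ind_{\{\mu\le a\}}\le CA^{p-q}y$. If $d=3$, then $\sum\mu^2\ind_{\{\mu>a\}}\le Cy/A$. So for $A$ large, \eqref{theta-up} gives
\[
y\le\sum\Theta(u)\le\Big(m_1+m_2+\frac\e2\Big)y+\sum\mu^q\ind_{\{a<\mu\le Aa\}} .
\]
Among any $C/\e$ levels in geometric progression of ratio $A$, one makes the last sum at most $\e y/2$. This fixes $A'$ in terms of $A$, and gives the first part of \eqref{two}.

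\medskip\noindent{\bf Step 2:} We choose a potential for each part. Let $\mu_1=\mu\ind_{\{\mu>Aa\}}$ and $h_1=\chi(\mu_1/\|\mu_1\|_q)^{q-1}$, with $h_1=0$ if $\mu_1=0$. Then
\begin{equation}\label{h1}
\sum(1-e^{-h_1})\psi^2\le\cE(\psi),\qquad\br{h_1,\mu}=\chi(m_1y)^{1/q}\le Cs,\qquad\|h_1\|_1\le\frac{Cs}{Aa}.
\end{equation}
Let $k=\Phi'(\mu)\ind_{\{\mu\le a\}}$. We view functions on $\Z^d$ as functions on $\R^d$, constant on unit cubes. Let $\int\phi^2\le n$, and write $\int\Phi(\phi^2)=my$. By \eqref{sublin}, $\cE_c(\phi)\ge\bar\cB\min(m,1)$. By convexity of $\Phi$, $\br{k,\mu}-\int k\phi^2\ge(m_2-m)y$. Hence
\[
\max_{0\le t\le\bar\cB/y}\Big\{\cE_c(\phi)+t\Big(\br{k,\mu}-\int k\phi^2\Big)\Big\}\ge\bar\cB\min(m_2,1).
\]
For $\phi\ge0$, the expression in braces is convex in $\phi^2$, and it is affine in $t$. By the minimax theorem, a single $t$ works for all $\phi$. Put $h_2=tk$ and $n\lambda=\sup\{\int h_2\phi^2-\cE_c(\phi):\int\phi^2\le n\}$. Then, for all $\phi\in H^1(\R^d)$,
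\begin{equation}\label{h2}
\int h_2\phi^2\le\cE_c(\phi)+\lambda\int\phi^2,\qquad\br{h_2,\mu}-n\lambda\ge\bar\cB\min(m_2,1).
\end{equation}
Moreover, $\br{h_2,\mu}\le Cs$ and $0\le\lambda\le\|h_2\|_\infty\le Csa^{p-1}/x\le C(a/s)^{2/(d-2)}$.

\medskip\noindent{\bf Step 3:} We combine the two potentials. Define $\varrho\le1$ by $\varrho^{d-2}=\sqrt A\,a/s$. Write $\psi\in\ell^2$ as $\psi_1+\psi_2$, where $\psi_2$ carries the frequencies of modulus at most $\varrho$. Then
\[
\cE(\psi)=\cE(\psi_1)+\cE(\psi_2),\qquad\|\psi_2\|_\infty^2\le C\varrho^{d-2}\cE(\psi),\qquad\|\psi_1\|_2^2\le C\varrho^{-2}\cE(\psi).
\]
The multilinear interpolation $\phi$ of $\psi_2$ satisfies $\cE_c(\phi)\le\cE(\psi_2)$, $\int\phi^2\le\|\psi\|_2^2$ and $\int(\phi-\psi_2)^2\le C\cE(\psi)$. Therefore
\[
\sum h_1(\psi-\psi_1)^2\le CA^{-1/2}\cE(\psi),\qquad\int h_2(\psi-\phi)^2\le CA^{-1/(d-2)}\cE(\psi).
\]
Apply \eqref{h1} to $\psi_1$, and \eqref{h2} to $\phi$. We obtain
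\[
\sum\big(1-e^{-h_1}+h_2\big)\psi^2\le(1+\e')\big(\cE(\psi)+\lambda\|\psi\|_2^2\big),
\]
where $\e'\ge\lambda$ tends to $0$ as $A\to\infty$. Let $h=(1-C_1\e')h_1+h_2/(1+\e')$. As $h_1\le\chi$, for a large constant $C_1$,
\[
1-e^{\lambda-h}\le(1+\lambda)\big(1-e^{-(1-C_1\e')h_1}\big)+\frac{h_2}{1+\e'}-\lambda\le\frac{1-e^{-h_1}+h_2}{1+\e'}-\lambda .
\]
By \eqref{crit}, $\|\sP_h\|\le e^\lambda$. Thus $\cC(\mu)\ge\br{h_1+h_2,\mu}-n\lambda-C\e's$, which gives \eqref{two} for $A$ large.
\end{proof}

\subsection{Proof of the upper bound in Theorems \ref{th-d4} and \ref{th-d3}}
Let $1/\e$ be a large integer. By \eqref{dec}, the event in \eqref{question} is contained, up to a negligible event, in the union over $\vartheta\in\{0,\e,\dots,1-2\e\}$ of
\[
\cG\cap\Big\{\sum\Theta(u)\ge\vartheta x,\ \cY\ge a\Big\},\qquad a=(1-2\e-\vartheta)x,
\]
where the condition on $\cY$ is dropped when $a=0$. Fix $K$ large. If $a>K\sigma_n\sqrt{s_*}$, Lemma \ref{lem-dec} bounds the probability by $e^{-K^2s_*/3}\le e^{-\cJ_n(x)}$. Otherwise, the probability is at most
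\[
\exp\Big(-\frac{a^2}{2\sigma_n^2}-(1-o(1))R_n(\vartheta x)+o(s_*)\Big).
\]
For $\vartheta=0$ this is the last claim of Lemma \ref{lem-dec}. For $\vartheta>0$ it follows from Lemmas \ref{lem-dec} and \ref{lem-two} and from \eqref{entropy}, since $R_n(\vartheta x)\asymp s$ absorbs the terms $o(s)$. Finally, $a^2/2\sigma_n^2+R_n(\vartheta x)\ge\cJ_n((1-2\e)x)\ge(1-2\e)^2\cJ_n(x)$.\qed

\section{The lower bound}\label{sec-lb}
Let $y_n$ be asymptotically optimal in $\cJ_n(x)$. Along a subsequence, $y_n/x\to\vartheta\in[0,1]$, and by \eqref{sublin},
\[
\cJ_n(x)\sim\frac{(1-\vartheta)^2x^2}{2\sigma_n^2}+R_n(\vartheta x).
\]
If $\vartheta<1$, then $x^2/\sigma_n^2=O(s)$, and we are in Case II or III. If $\vartheta>0$, then $s_*\asymp s$. Passing to a further subsequence, we are in one of the three situations below.

\subsection{The Gaussian strategy: $\vartheta=0$}
By \eqref{Y}, $\|Y_j\|_\infty x/\sigma_n^2\to0$. Kolmogorov's exponential bounds for bounded independent variables then give $-\log P(\cY\ge(1+\e)x)\sim(1+\e)^2x^2/2\sigma_n^2$. We conclude with \eqref{dec}, since $\Theta\ge0$.

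\subsection{Strategy A: $\vartheta>0$ and $R_n(\vartheta x)\sim\chi(\vartheta x)^{1/q}$}
Start the walk at the origin. Take $h$ with $\|h\|_{q/(q-1)}\le\chi+\e$ and $\|\sP_h\|>1$. Restricted to a large box, $e^h\sP$ has Perron eigenvalue larger than 1. Multiplying $h$ by a constant in $(0,1)$, we make this eigenvalue equal to 1. Let $\psi$ be the positive eigenvector.

The chain with transitions $e^{h(y)}\sP(y,z)\psi(z)/\psi(y)$ is irreducible on the box. Its density with respect to the walk, up to time $m$, is $e^{\br{h,l_m}}\psi(S_m)/\psi(0)$. Under this chain, $\br{h,l_m}/m$ converges to a positive constant. So for large $t$ there is $m=O(t)$ with $P(\br{h,l_m}\ge t)\ge e^{-(1+\e)t}$. By H\"older's inequality, for some $m=O(x^{1/q})$,
\[
P\big(F_m\ge(\vartheta+2\e)x\big)\ge\exp\big(-(1+C\e)\chi(\vartheta x)^{1/q}\big).
\]
Now $F_n\ge F_m+F'_{n-m}$, where $F'_{n-m}$ is an independent copy of $F_{n-m}$. Since $m=o(n\wedge x)$, \eqref{bdry} shows that it suffices to require $F'_{n-m}-E[F_{n-m}]\ge(1-\vartheta-\e)x$ in addition. We bound the probability of this event by the Gaussian strategy if $\vartheta<1$, and by Chebyshev's inequality if $\vartheta=1$.

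\subsection{Strategy B: $d=3$, $\vartheta>0$ and $\cB_n(\vartheta x)\le(1-c)\chi(\vartheta x)^{1/q}$}
Here $s\asymp x^{2/3}n^{-1/3}$. This follows from \eqref{scal} if $q>3$. If $q=3$, it holds because Lemma \ref{lem-const} forces $x=O(n)$. We may assume that $s^3/x$ and $\sqrt n\,s^{3/2}/x$ converge. By \eqref{scal} and \eqref{sublin}, there is a fixed $\phi\in C_c^\infty(\R^3)$ such that, for large $n$,
\[
\int\phi^2=1,\qquad\int\Phi(\phi_s^2)\ge(\vartheta+3\e)x,\qquad s\,\cE_c(\phi)\le\cB_n(\vartheta x)+C\e s .
\]
(Any missing mass can be placed in a flat and distant bump.) Take $S_0$ as the origin, and let $\rho=\sqrt{n/s}\to\infty$ and $k=\Phi'(\phi_s^2)$. Then $\frac nxk(\rho\,\cdot)$ converges uniformly to a function $k_\infty\ge0$ in $C_c^\infty$.

We claim that $\br{k,\Pi l-l}=o(x)$ on $\cG$. The cells of side at most $\e'\rho$ contribute $O(\e'x)$. Only a bounded number of larger cells meet the support of $k$, and each has $l(Q)\le\eta n$, since it is not heavy and $\rho_*=o(\rho)$. This proves the claim. By Lemma \ref{lem-theta} and convexity,
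\begin{equation}\label{lb-conv}
\sum\Theta(u)\ge\sum\Phi(\Pi l)\ge(\vartheta+3\e)x+x\Big(\frac1n\sum_{i<n}k_\infty(S_i/\rho)-\int k_\infty\phi^2\Big)-o(x).
\end{equation}

Let $\mathsf W$ be a Brownian motion with generator $\frac16\Delta$. By the lower bound of Donsker and Varadhan \cite{DV}, for $m$ large, and uniformly over starting points in the unit ball,
\[
P\Big(\frac1m\int_0^mk_\infty(\mathsf W_t)\,dt>\int k_\infty\phi^2-\e,\ |\mathsf W_m|<1\Big)\ge e^{-m(\cE_c(\phi)+\e)} .
\]
Cut time into $(1+o(1))s/m$ stretches of duration $(1+o(1))m\rho^2$, and a shorter remainder. In Case III, the stretches are made of whole blocks, which is possible as $T=o(\rho^2)$. By evenness, $Y_j$ is uncorrelated with the displacement in its block. So \eqref{Y} and the invariance principle under Lindeberg's condition apply. On one stretch, the rescaled path and the sum of the $Y_j$ divided by $\sigma_n\sqrt{m/s}$ converge jointly to $\mathsf W$ and an independent standard normal variable.

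On each stretch, we ask the rescaled path to realize the event above. In Case III, we also ask the normalized sum to exceed $t\sqrt m$, where $t=(1-\vartheta)x/(\sigma_n\sqrt s)$ is bounded, and we ask the remainder to contribute at least $-\sigma_n$ to $\cY$. By the Markov property, for $m$ and then $n$ large, all this has probability at least
\[
\exp\big(-s(\cE_c(\phi)+t^2/2+3\e)\big)\ge\exp\big(-(1+C\e)\cJ_n(x)\big).
\]
On this event $\cY\ge(1-\vartheta)x-o(x)$. With \eqref{lb-conv} and \eqref{dec}, we get $F_n-E[F_n]\ge x$ outside a negligible event. Theorems \ref{th-d4} and \ref{th-d3} are proved.\qed

\section{Proof of Theorem \ref{th-shape}}\label{sec-shape}
We have $x=\xi n$, so we are in Case I, and $\cJ_n(x)\le R_n(x)$. By the lower bound, Proposition \ref{prop-main}, Lemma \ref{lem-dec} and \eqref{entropy}, for each $\e>0$, with $P_n^\xi$-probability tending to one, $\cG$ holds and
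\begin{equation}\label{typ}
\sum\Theta(u)\ge(1-\e)x,\qquad\cC(\mu)\le R_n(x)+\e s .
\end{equation}
We work on this event, and use Lemma \ref{lem-two} with $\vartheta=1-\e$.

\medskip\noindent{\bf Step 1:} Assume $\cB_n(x)\ge(1+c)\chi x^{1/q}$ for large $n$. This covers all the cases where strategy A is claimed. Choose $a\in[s/A',s/A]$. Comparing \eqref{two} and \eqref{typ} gives $m_2\le C\e$, so $m_1\ge1-C\e$. By \eqref{cost-norm}, the set $\Gamma=\{\mu>Aa\}$ has bounded cardinality. It consists of one-site cells, since $u\le2\eta s$ on the other cells. Hence $l\sim\mu$ on $\Gamma$.

Divide $\Gamma$ into clusters $\Gamma_i$ by linking points at distance at most $L$. Let $\mu_i=\mu\ind_{\Gamma_i}$ and $h=(1-\e)\chi\sum_i(\mu_i/\|\mu_i\|_q)^{q-1}$. By \eqref{crit} and the Birman--Schwinger principle, $\|\sP_h\|\le1$ if and only if the matrix $\sqrt{1-e^{-h}}\,G\sqrt{1-e^{-h}}$ has norm at most 1. By the definition of $\chi$, the diagonal block of each cluster has norm at most $1-c\e$. The other entries are $O(L^{2-d})$. So for $L$ large, $\cC(\mu)\ge(1-\e)\chi\sum_i\|\mu_i\|_q$.

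The numbers $t_i=\|\mu_i\|_q/x^{1/q}$ thus satisfy $\sum t_i\le1+C\e$ and $\sum t_i^q\ge1-C\e$. Hence $\max t_i\ge1-C\e$. As clusters have bounded diameter, strategy A prevails.

\medskip\noindent{\bf Step 2:} Assume $d=q=3$ and $\xi<\xi_*$, so that $\cB_n(x)\le(1-c)\chi x^{1/3}$. Choose $a\in[A,A']$. Now \eqref{two} and \eqref{typ} give $m_1\le C\e$. So $\sum u^3\ind_{\{u>A''\}}\le C\e n$, with $A''=2AA'$.

The function $f(a)=((a-L)^+)^3$ is admissible. Since $\sum u\sim n$, \eqref{dec-f} reads $\sum f(l)=\sum f_u(0)+o(n)$, where $f_t(0)=E[f(X_t)]$. For $t\ge1$, $f_t(0)\le Ct^3$. For $t\le A''$ and $L$ large, $f_t(0)\le E[X_t^4]/L\le\e t$. Hence $\sum l^3\ind_{\{l>2L\}}\le8\sum f(l)\le C\e n$, and strategy B prevails.

\medskip\noindent{\bf Step 3:} Assume $d\ge5$ and $q=p<2$. By \eqref{cost-norm} and \eqref{typ}, $\sum(u^q-\Theta(u))\le C\e x$. As $\e$ is arbitrary, Lemma \ref{lem-theta} gives $\sum u^q\ind_{\{u>A\}}\ge(1-o(1))x$ in $P_n^\xi$-probability, for each $A$. Apply \eqref{dec-f} to $f(a)=((a-L)^+)^q$. By Jensen's inequality, $f_t(0)\ge f(t)\ge(1-L/A)^qt^q$ for $t>A>L$. Letting $A\to\infty$ gives (iii).\qed

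\section{Appendix}
\subsection{Proof of \eqref{bdry} and of Lemma \ref{lem-var}}
Here the walk starts at the origin. For $f(a)=a^q$ and $\gamma=1$,
\[
|GV_n(S_n)|\le C\sum_{k<n}G(S_n-S_k)\,l_n(S_k)^{(q-2)^+}.
\]
The variable $l_n(S_k)$ is dominated by a sum of two geometric variables. Since $P(S_j=z)\le Cj^{-d/2}$, the $L^{5/2}$-norm of $G(S_j)$ is $O(j^{-1/2})$ if $d=3$, and $O(j^{-4/5})$ if $d\ge4$. By H\"older's inequality, the $L^2$-norm of $GV_n(S_n)$ is $O(\sqrt n)$ if $d=3$, and $O(n^{1/5})$ if $d\ge4$. This gives \eqref{bdry}, once Lemma \ref{lem-var} is known.

Let now $d=3$, $f(a)=a^q-\beta a^2$ and $\bar w=\cL f-\cL f(0)$. By Chen's result, it suffices to show that $\var(\sum f(l_n))=O(n)$. By \eqref{tanaka} and the bound just obtained, this follows if the increments of $M[\bar w(l_\cdot)]$ are bounded in $L^2$. After reversing time, we must bound $\sum_z\gamma(z)\bar w(l_k(z))$ in $L^2$, uniformly in $k$, for a fixed $\gamma$ with $|\gamma(z)|\le C\br z^{-2}$.

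The choice of $\beta$ gives $\cL\bar w(0)=0$. So \eqref{tanaka}, applied to $\bar w$, writes this sum as $M_k[V]-GV_k(S_k)$, with $|V_j|\le C\,\Xi_j^q\br z^{-2}l_j$. For $i=1,2$,
\[
\sum_z\br{y-z}^{-i}\br z^{-2}l_j(z)\le C\br y^{-i}\sum_z\big(\br z^{-2}+\br{y-z}^{-2}\big)l_j(z)\le C\br y^{-i}\,\Xi_j\log(2j).
\]
By \eqref{Xi}, each moment of $\Xi_j$ is at most a power of $\log(2j)$, up to a constant. Also $E[\br{S_j}^{-2}]\le C/j$ and $E[\br{S_j}^{-4}]\le Cj^{-3/2}$. By H\"older's inequality, $GV_k(S_k)$ is bounded in $L^2$, and the $j$-th increment of $M[V]$ has second moment $O(j^{-5/4})$, which is summable.\qed

\subsection{Proof of Lemma \ref{lem-const}}
(i) By H\"older's inequality and the discrete Sobolev inequality, $\sum h\psi^2\le C\|h\|_{d/2}\,\cE(\psi)$. So \eqref{crit} gives $\chi(p,d)>0$. The second inequality holds as $\|h\|_{d/2}\le\|h\|_{q/(q-1)}$. For finiteness, take for $h$ a large multiple of $\ind_{\{0\}}$.

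(ii) Let $\phi\in C_c^\infty$ and $t>\cE_c(\phi)/\|\phi\|_{2p}^2$. Take $\psi=\phi(\cdot/R)$ and $h=t(\psi^2/\|\psi^2\|_p)^{p-1}$. Then $\|h\|_{d/2}=t$ and $\|h\|_\infty=O(R^{-2})$. For $R$ large, $\sum(1-e^{-h})\psi^2>\cE(\psi)$. Hence $\chi(p,d)\le\chi_c(d)$.

For the strict inequality, let $\nu(0)=\frac89$ and $\nu(\pm1)=\frac1{18}$. The entropy $H$ of $\nu$ satisfies $e^{2H}=81\cdot2^{-46/9}$. The unit vector $\psi=\sqrt{\nu^{\otimes d}}$ has $\br{\psi,\sP\psi}=2\sqrt{\nu(0)\nu(1)}=\frac49$. The set $\Lambda=\{\psi^2\ge e^{-d(H+\e)}\}$ has at most $e^{d(H+\e)}$ points, and $\sum_\Lambda\psi^2\to1$ as $d\to\infty$, by the law of large numbers. Let $h=t\ind_\Lambda$ with $t>\log\frac94$. For $d$ large, $\sum e^{-h}\psi^2<\frac49$, so that $\|\sP_h\|>1$. Therefore
\[
\limsup_{d\to\infty}\chi(q_c(d),d)\le81\cdot2^{-46/9}\log\tfrac94<1.91<\frac{\pi e}4=\lim_{d\to\infty}\chi_c(d).
\]

(iii) Continuity follows from \eqref{sublin}. By \eqref{scal},
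\begin{equation}\label{Ixi}
\xi^{-1/3}I(\xi)=\inf\Big\{\cE_c(\phi):\int\phi^2\le1,\ \int\phi^6+\beta\xi^{-1/2}\int\phi^4\ge1\Big\}.
\end{equation}
This tends to $0$ with $\xi$. As $\int\phi^4\le C\cE_c(\phi)^{3/2}$, its lower limit at infinity is at least $\chi_c$.

We check, in the manner of Brezis and Nirenberg \cite{BN}, that it is always less than $\chi_c$. Let $U=c(1+|z|^2)^{-1/2}$ be the optimizer in Sobolev's inequality, with $\int U^6=1$, and let $\phi=\e^{-1/2}(U(\cdot/\e)-\e^{3/2})^+$. Then
\[
\cE_c(\phi)<\chi_c,\qquad\int\phi^2\le C\e^{1/2},\qquad\int\phi^6\ge1-C\e^{3/2},\qquad\int\phi^4\ge c\e,
\]
so $\phi$ satisfies the constraints for $\e$ small. It follows that near-minimizers of \eqref{Ixi} have $\int\phi^6$ bounded away from 1, and so $\int\phi^4$ bounded away from 0. For $\xi'<\xi$, they still satisfy the constraints after multiplication by a fixed constant less than 1. Hence \eqref{Ixi} is strictly increasing.\qed

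\end{document}
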